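\documentclass{elsarticle}
\usepackage{amsmath,amssymb}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}{Lemma}[section]
\numberwithin{equation}{section}

\def\e{\mathrm e}
\def\p{\partial}
\def\ep{\epsilon}
\def\re{\operatorname{Re}}
\def\im{\operatorname{Im}}
\def\dist{\operatorname{dist}}
\def\av#1{\langle #1\rangle}
\def\M{\mathcal M}
\def\X{\mathcal X}
\def\I{\mathcal I}
\def\pf{\noindent{\sl Proof}. }
\def\done{\hfill$\Box$\medskip}

\begin{document}

\title{Multiple equilibria and bistability of the untruncated Charney--DeVore equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Charney and DeVore [J. Atmos. Sci. 36 (1979), 1205--1216] explained atmospheric blocking by the coexistence of two stable equilibria in a three-mode truncation of the barotropic vorticity equation over topography. We prove bistability for the partial differential equation itself, in their channel, with their forcing and topography, with Ekman friction and without viscosity. For an open set of near-resonant parameters there are three small compact invariant sets, each containing a steady state. Two of them, the zonal and the blocked regimes, are asymptotically stable. The third is unstable, and every solution with bounded initial vorticity converges to one of the three. If an arbitrarily weak uniform westerly is added to the driving flow, and friction and topography are small enough in terms of it, each set is a single smooth steady state. The equation then has exactly three equilibria, exactly two of them are stable, and every solution tends to an equilibrium. The proof reduces the dynamics on the whole attractor to a perturbed Duffing amplitude equation, whose logarithmically large cubic coefficient is generated near the walls.

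\medskip
\noindent\textbf{Keywords:} atmospheric blocking, Charney--DeVore equation, multiple steady states, nonlinear stability, topographic resonance

\medskip
\noindent\textbf{Mathematics Subject Classification:} 35B32, 35B35, 35B41, 35Q35, 86A10
\end{abstract}
\maketitle

\section{Introduction}

Charney and DeVore \cite{CD} proposed that blocking persists because one zonal forcing can maintain two different stable flows over topography. They projected the barotropic vorticity equation onto three Fourier modes and found three equilibria near the resonance of a stationary Rossby wave: a stable zonal state with a weak wave, a stable blocked state with a strong wave, and an unstable state between them. The proposal has been examined through anisotropic reductions (Hart \cite{Hart}), formal weakly nonlinear expansions (Trevisan and Buzzi \cite{TB}, Pedlosky \cite{P}, Benzi et al. \cite{Benzi}) and computation (Rambaldi and Mo \cite{RM}, Legras and Ghil \cite{LG}, Malguzzi et al. \cite{Mal}, Constantinou and Young \cite{CY}). Tung and Rosenthal \cite{TR} found that severe truncation is an unreliable guide to the full problem. To our knowledge, the coexistence of stable zonal and blocked regimes has not been proved for the untruncated equation.

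We study that equation in its rigid-lid form
\begin{equation}\label{eq}
\p_t\Delta\psi+J(\psi,\Delta\psi+\beta y+h)=-\kappa\Delta(\psi-\psi^*)
\end{equation}
in the channel $\Omega=(\mathbb R/\frac{2\pi}a\mathbb Z)\times(0,\pi)$, where $a>0$ is arbitrary. Here $J(f,g)=f_xg_y-f_yg_x$, the velocity is $(-\psi_y,\psi_x)$, $\beta$ is the gradient of the Coriolis parameter, $h$ is the topography and $\kappa>0$ is the Ekman number. Let $\av f$ be the mean of $f$ in $x$, and write $\int f=\int_0^\pi\av f\,dy$. The boundary conditions of \cite{CD}, with a normalization of $\psi$, are
\begin{equation}\label{bc}
\psi_x=0\ \text{ and }\ \av{\psi_y-\psi^*_y}=0\ \text{ at } y=0,\pi,\qquad \int(\psi-\psi^*)=0 .
\end{equation}
The driving flow is
\begin{equation}\label{force}
\psi^*=\cos y-by,\qquad U=-\psi^*_y=\sin y+b,\qquad b\ge0,
\end{equation}
and $h$ is a multiple of $\cos ax\sin y$. The problem of Charney and DeVore is the case $b=0$.

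Equation (\ref{eq}) has no smoothing effect, and its rigorous theory is limited. For equations of this type, existence of steady states and uniqueness of small ones are due to Wolansky \cite{W1}, Barcilon et al. \cite{BCT} and Ilyin \cite{Il}. Wolansky \cite{W2} also studied bifurcation and multiplicity of nonsymmetric responses. Chen \cite{Chen}, whose paper is our starting point, proved that steady states bifurcate from $\psi^*=\cos y$ on a torus when $\beta=0$, $h=0$ and $1/\sqrt2\le a<1$. That result is local, excludes topography and the Coriolis force, and does not address stability. See also Chen and Xiong \cite{CX} for further work on the equilibria of the model.

To state our results we locate the resonance. Let
\begin{equation}\label{beta}
\beta_b=\min_{0\ne f\in H^1_0(0,\pi)}\frac{\int\big(f'^2+(a^2-U^{-1}\sin y)f^2\big)}{\int U^{-1}f^2},\qquad K=\frac{\beta_b+\sin y}{U}.
\end{equation}
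Then $\beta_b>0$, and the positive minimizer $\Phi(y)$ solves $-\Phi''+a^2\Phi=K\Phi$. It is the profile of a stationary Rossby wave. We put
\[
\theta=\Phi/U,\qquad Z=K\Phi,\qquad p=\Phi'(0),
\]
and normalize $\Phi$ by $\int Z\theta=1$. Let $h_0$ be the multiple of $\cos ax\sin y$ with $a\int h_0\Phi\e^{-iax}=1$. We express the three physical parameters through a wave amplitude $\ep>0$, a detuning $\sigma$ and a scaled mountain height $\eta$:
\begin{equation}\label{scale}
L=\log\frac1{b+\ep},\quad \kappa=a\beta_bp^4\ep^2L,\quad \beta=\beta_b-\frac{\sigma\kappa}{a\int\Phi\theta},\quad h=\eta\ep\kappa h_0 .
\end{equation}
Assume that
\begin{equation}\label{cusp}
\sigma>\sqrt3,\qquad\eta>0,\qquad \big|\tfrac{27}2\eta^2-\sigma^3-9\sigma\big|<(\sigma^2-3)^{3/2}.
\end{equation}
This says that the equation $P(I):=I(1+(I-\sigma)^2)=\eta^2$ has three roots $0<I_1<I_2<I_3$. Set
\[
A_j=\frac{i\eta}{1+i(\sigma-I_j)},\qquad\text{so that }|A_j|^2=I_j .
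\]

A solution always means a weak solution with bounded vorticity. The distance between two flows is the maximum norm of the difference of their velocities. An invariant set is stable if, under any fixed bound on the initial vorticity, solutions that start close to it remain close. It is asymptotically stable if they also converge to it.

\begin{Theorem}\label{main}
Let $a>0$ and let (\ref{cusp}) hold. There are $\delta_0,C>0$ such that, whenever $b\ge0$, $\ep>0$ and $b+\ep\le\delta_0$, the problem (\ref{eq})--(\ref{force}) with the parameters (\ref{scale}) has three disjoint compact invariant sets $\M_1,\M_2,\M_3$ with the following properties.
\begin{description}
\item[(i)] Each $\M_j$ contains a steady state, and every $\psi\in\M_j$ satisfies
\[
\big\|\Delta\big(\psi-\psi^*-2\ep\re(A_j\e^{iax})\Phi\big)\big\|_{L^2}\le C\ep L^{-1/4}.
\]
\item[(ii)] Every solution converges to one of the sets $\M_j$ as $t\to\infty$.
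\item[(iii)] The sets $\M_1$ and $\M_3$ are asymptotically stable. The set $\M_2$ is unstable, and there are orbits from $\M_2$ to $\M_1$ and from $\M_2$ to $\M_3$.
\end{description}
\end{Theorem}

\begin{Theorem}\label{exact}
Let $a>0$ and let (\ref{cusp}) hold. There is $b_0>0$ such that for each $b\in(0,b_0]$ and all $\ep\le\ep_0(b)$, each $\M_j$ consists of a single smooth steady state $\psi_j$. Thus the problem has exactly three steady states. In the $L^\infty$ norm of the vorticity, every solution converges to one of them, $\psi_1$ and $\psi_3$ are asymptotically stable, and $\psi_2$ is unstable.
\end{Theorem}

No smallness or symmetry is required of the initial data. The constants are locally uniform in $(\sigma,\eta)$, so the theorems cover open sets of values of $\beta$, $\kappa$ and the mountain height. We shall also see that a steady state in $\M_j$ has zonal transport
\begin{equation}\label{drag}
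\int(-\psi_y)=\int U-2\ep^2\big(I_j+O(L^{-1/4})\big).
\end{equation}
Hence $\M_1$ is the zonal regime, while $\M_3$, with the strongest wave and the weakest westerly, is the blocked regime.

Two limits of the results should be kept in mind. They concern weak friction and low topography near resonance, where the waves are small. Also, for $b=0$ we do not prove that the sets $\M_j$ are points, only that their diameters are $O(L^{-1/4})$ times their mutual distances.

The proof shows that on the whole attractor the wave amplitude obeys
\begin{equation}\label{duff}
\frac{dA}{d\tau}=V(A):=-A+i(|A|^2-\sigma)A+i\eta,\qquad\tau=\kappa t,
\end{equation}
up to an error $O(L^{-1/4})$. In the three-mode model the resonance is bent by the action of the wave on the zonal flow. Here that effect is of lower order. The cubic term comes from the second zonal harmonic, which grows like $1/\sin y$ towards the walls until it meets a layer of width about $b+\ep$. This is the origin of the logarithm in (\ref{scale}).

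Duffing-type equations and resonance bending by wave self-interaction are known from the formal theories \cite{TB,P,Benzi,Mal}. For $b=0$ the wall layer is a nonlinear critical layer in the sense of Benney and Bergeron \cite{BB}. We do not resolve it. We bound its effect by the energy--Casimir functional of Arnold \cite{Ar} and the pseudomomentum (see Shepherd \cite{Sh}), and then make a quadratic change of variable in the spirit of Shatah \cite{Sha}. Steady states are obtained from the Lagrangian operator used in \cite{W1,Chen}. The approximate relation between vorticity and stream function in Section 6 comes from averaging along streamlines, as in Pierrehumbert and Malguzzi \cite{PM}.

The norms $\|\cdot\|_r$ of $L^r(\Omega)$ are taken with respect to the integral $\int$, and $C^{n+1/2}$ denotes the H\"older spaces. Throughout, $b+\ep$ is small. The positive constants $c,C$, and those implied by $O(\cdot)$ and $\asymp$, are independent of $b$ and $\ep$. Up to the end of Section 4 they depend on $\sigma,\eta$ only through a bound for $|\sigma|+|\eta|$, and (\ref{cusp}) is not used. Note that $L$ is large and $L\le\log(1/\ep)$.

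Section 2 sets up the semiflow, and Section 3 treats the resonant wave. Section 4 derives (\ref{duff}). Theorems \ref{main} and \ref{exact} are proved in Sections 5 and 6.

\section{Lagrangian formulation and complete solutions}

Put
\begin{gather*}
Q=\beta y-\cos y,\qquad q^*=Q+h,\qquad q=\Delta\psi+\beta y+h,\\
\phi=\psi-\psi^*,\qquad \xi=q-Q,\qquad\zeta=\xi-h=\Delta\phi .
\end{gather*}
By (\ref{bc}), $\int\zeta=0$ and $\phi=-G\zeta$. Here $G$ inverts $-\Delta$ on functions of mean zero, with Neumann conditions on the zonal mean and Dirichlet conditions on the other Fourier modes. It is self-adjoint, satisfies $\int wGw=\|\nabla Gw\|_2^2$, and obeys the usual $W^{2,r}$ and Schauder estimates. The equation becomes
\begin{equation}\label{q}
q_t+J(\psi,q)=-\kappa(q-q^*)=-\kappa\zeta .
\end{equation}
We identify a flow with its potential vorticity $q$.

We use Yudovich's theory \cite{Yu,MP}, which is unaffected by the linear damping and the smooth source. For bounded initial data, (\ref{q}) has a unique global weak solution. Its velocity is log-Lipschitz and tangent to the walls. The map $\mathbf X_{s,t}$, which takes the position of a particle at time $t$ to its position at time $s$, preserves area, and
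\begin{equation}\label{lag}
q(t)=\e^{-\kappa(t-t_0)}q(t_0)\circ\mathbf X_{t_0,t}+\kappa\int_{t_0}^t\e^{-\kappa(t-s)}q^*\circ\mathbf X_{s,t}\,ds .
\end{equation}
Hence, for $R\ge\|q^*\|_\infty$, the convex set
\[
\X_R=\Big\{q:\ \|q\|_\infty\le R,\ \int(q-Q)=0\Big\}
\]
is forward invariant. It is compact for the distance $\|\nabla G(q-q')\|_\infty$, which induces the weak-$*$ topology on it. By compactness and uniqueness, the solutions form a continuous semiflow $S_t$ on $\X_R$.

For a Lipschitz function $f(x,y)$, the weak form of (\ref{q}) is
\begin{equation}\label{weak}
\frac d{dt}\int\xi f=\mathcal D_f(\xi):=\int(U\xi+Q'\phi)f_x+\int\xi J(\phi,f)-\kappa\int\zeta f .
\end{equation}
For a continuous function $F$ on $\mathbb R$, (\ref{lag}) gives the Casimir balance
\begin{equation}\label{cas}
\frac d{dt}\int\Big(\int_Q^qF(s)\,ds\Big)=-\kappa\int F(q)\zeta .
\end{equation}

A solution is called \emph{complete} if it is defined for all $t\in\mathbb R$ and $q$ is uniformly bounded. By (\ref{lag}) it then satisfies $\|q\|_\infty\le\|q^*\|_\infty$. The values of the complete solutions form the global attractor $\mathcal A=\bigcap_{t\ge0}S_t\X_R$. As a nested intersection of compact connected sets, $\mathcal A$ is compact and connected. On complete solutions we use Gronwall's inequality in the following form, valid for bounded, locally Lipschitz $f:\mathbb R\to\mathbb R$ and constant $d$:
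\begin{equation}\label{gron}
f'\le-c\kappa f+\kappa d\ \text{ on }\mathbb R\quad\Longrightarrow\quad f\le d/c .
\end{equation}

\begin{Lemma}\label{T}
For $q\in\X_R$ let $\mathbf X_s$ be the flow of the time-independent stream function $\psi^*-G(q-q^*)$, and set
\[
T_\eta q=\kappa\int_0^\infty\e^{-\kappa s}q^*\circ\mathbf X_{-s}\,ds .
\]
Let $\eta$ range over an interval on which $\|q^*\|_\infty\le R$. Then $T_\eta q\in\X_R$ depends continuously on $(\eta,q)$, and the fixed points of $T_\eta$ are exactly the steady states.
\end{Lemma}

\pf Area preservation gives $T_\eta q\in\X_R$. If $(\eta_n,q_n)$ converges, the velocities converge uniformly with a common log-Lipschitz modulus. So the flows converge uniformly on bounded time intervals, and $T_{\eta_n}q_n$ converges uniformly. The function $f=T_\eta q$ solves $J(\psi,f)+\kappa f=\kappa q^*$ weakly, so a fixed point is a steady state. The converse follows from (\ref{lag}) with $t_0\to-\infty$. \done

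\section{Spectral analysis of the resonant wave}

Introduce a length and two weights,
\[
\ell=b+\ep L^{1/4},\qquad W=\sin y+\ell,\qquad\omega=\sin y+\ell/W,
\]
and write $\|w\|_W^2=\int Ww^2$. Direct integration gives
\begin{equation}\label{ints}
\begin{gathered}
\int\frac1W=2L+O(\log L),\qquad\int\frac1{W^2}\le\frac C\ell,\qquad\int\frac1{W^3}\le\frac C{\ell^2},\\
\int\frac\omega W+\int\frac b{U^2}\le C .
\end{gathered}
\end{equation}
We shall use the Hardy and trace inequalities
\begin{equation}\label{hardy}
\Big\|\frac f{\sin y}\Big\|_2\le C\|f_y\|_2\ \ (f\in H_0^1),\qquad\sup_y\av{|f|}\le C\|\nabla f\|_2\ \ \Big(\int f=0\Big).
\end{equation}

\begin{Lemma}\label{mode}
The minimum in (\ref{beta}) is attained, and $\beta_b$, $p$, $\int\Phi\theta$ and $\int Z\Phi$ are all $\asymp1$. Moreover
\begin{gather}
\Phi=p\sin y+O(\sin^2y),\qquad\Phi'=p\cos y+O(\sin y),\label{m1}\\
\theta=p+O(\omega),\quad Z=\beta_bp+O(\omega),\quad|\theta'|+|Z'|\le C(1+bU^{-2}),\quad\Phi\theta'=O(\omega).\label{m2}
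\end{gather}
There is $c_0>0$, independent of $b$, such that
\begin{equation}\label{gap}
\int Kf^2\le(1-c_0)\|\nabla f\|_2^2
\end{equation}
for all $f\in H_0^1(\Omega)$ with $\av f=0$ and $\int\nabla f\cdot\nabla(\Phi\e^{-iax})=0$.
\end{Lemma}

\pf By Hardy's inequality, the quadratic forms $\int U^{-1}f^2$ and $\int U^{-1}f^2\sin y$ on $H_0^1$ are Lipschitz functions of $b\in[0,1]$ in operator norm. They are compact for $b>0$, and hence for $b=0$. The numerator in (\ref{beta}) is at least $\min(1,a^2)\int f'^2$. So $\beta_b$ is attained, positive and continuous in $b$. As a ground state, the minimizer is unique up to a factor, has one sign and is symmetric about $\pi/2$.

Normalize it for the moment by $\|\Phi'\|_2=1$. Then $\Phi\le C(\sin y)^{1/2}$, and the equation gives $|\Phi''|\le C\Phi/\sin y$. Thus $\|\Phi''\|_1\le C$, whence $\Phi\le C\sin y$ and $|\Phi''|\le C$. This proves (\ref{m1}). For $y\le\pi/2$ we have $|\Phi'(y)|\le p+C\int_0^y\max_{[0,s]}|\Phi'|\,ds$, so $\|\Phi'\|_\infty\le Cp$ and $p\asymp1$. It follows that $\int Z\theta$, $\int\Phi\theta$ and $\int Z\Phi$ are $\asymp1$. In particular the two normalizations differ by a factor $\asymp1$. Now (\ref{m2}) follows from (\ref{m1}) and
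\[
Z=(\beta_b+\sin y)\theta,\qquad U^2\theta'=b\Phi'+O(\sin^2y),\qquad b/U\le\ell/W .
\]

On $\{f\in H_0^1(\Omega):\av f=0\}$, with the norm $\|\nabla f\|_2$, the form $\int Kf^2$ defines a compact self-adjoint operator that is norm-continuous in $b$. Expand $f$ in a Fourier series in $x$ and use (\ref{beta}). The largest eigenvalue is $1$, and its eigenspace is spanned by $\Phi\cos ax$ and $\Phi\sin ax$. The third eigenvalue is less than $1$ and continuous on $0\le b\le1$. This gives (\ref{gap}). \done

In particular $\kappa\asymp\ep^2L$ and $\|h\|_{C^n}\le C_n\ep^3L$. Every bounded $w$ with $\int w=0$ splits uniquely as
\begin{equation}\label{split}
w=w_1+w_2,\qquad w_1=-2\ep\re\big(A(w)\e^{iax}\big)Z,\qquad\int w_2\Phi\e^{-iax}=0 .
\end{equation}
Here $\ep|A(w)|\le C\|w\|_2$ and
\begin{equation}\label{Gw}
-Gw_1=-w_1/K=2\ep\re\big(A(w)\e^{iax}\big)\Phi .
\end{equation}
The subscripts $1,2$ on $w$ and $\xi$ always refer to this splitting. A product of three functions with zonal wavenumbers $\pm a$ has zero zonal mean; we call this fact \emph{parity}. Let $m_w(y)=\int_0^y\av w\,dy'=-\p_y\av{Gw}$, and define the norm
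\[
N(w)=|A(w)|+\frac{\|w_2\|_W}{\ep^2L^{1/2}}+\frac{\|m_w\|_1}{\ep^2}.
\]

\begin{Lemma}\label{weights}
For every $\delta>0$,
\begin{gather}
L^{-1/2}\|w_2\|_1+\|\omega w_2\|_1+\ell\|w_2/W\|_1+\ell^{1/2}\|w_2\|_2\le C\|w_2\|_W,\label{w1}\\
\|m_w\|_2^2\le\delta\int Uw_2^2+C_\delta\|m_w\|_1^2,\qquad\|\nabla Gw_2\|_2\le C(\|w_2\|_W+\|m_w\|_1).\label{w2}
\end{gather}
\end{Lemma}

\pf The first line follows from the Cauchy--Schwarz inequality, (\ref{ints}), $\omega\le2$ and $W\ge\ell$. Next,
\[
|m_w(y)-m_w(y')|^2\le\Big|\int_{y'}^y\frac{ds}{\sin s}\Big|\int Uw_2^2 .
\]
Averaging in $y'$ gives $\|m_w\|_4\le C(\int Uw_2^2)^{1/2}+C\|m_w\|_1$. The bound for $\|m_w\|_2$ now follows from $\|m_w\|_2\le\|m_w\|_1^{1/3}\|m_w\|_4^{2/3}$. Finally, $f=Gw_2-\av{Gw_2}$ belongs to $H_0^1$, and
\begin{equation}\label{f}
\|\nabla Gw_2\|_2^2=\|\nabla f\|_2^2+\|m_w\|_2^2,\qquad\|\nabla f\|_2^2=\int w_2f .
\end{equation}
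By Hardy's inequality, $\|\nabla f\|_2\le C\|w_2\|_W$. \done

The next lemma shows that the gap (\ref{gap}) survives a change of weight that is small only in $L^2$.

\begin{Lemma}\label{coer}
Let $k$ be a bounded function with $k\ge c_1U$ and $\|k-1/K\|_2\le C_1\ep$. Put
\[
\mathcal F=\int kw^2-\|\nabla Gw\|_2^2,\qquad\mathcal G=\int(k-1/K)(w_1^2+2w_1w_2).
\]
For small $\ep$, with constants depending only on $a,c_1,C_1$,
\[
c\int kw_2^2-C\|m_w\|_1^2\le\mathcal F-\mathcal G\le\int kw_2^2 .
\]
\end{Lemma}

\pf By (\ref{Gw}), $\mathcal F-\mathcal G=\int kw_2^2-\|\nabla Gw_2\|_2^2$, which gives the upper bound. Let $E=\{k<(1-\delta)/K\}$ with $\delta=c_0/4$. On $E$ we have $|k-1/K|\ge c\sin y$. Therefore $|E|\le C(d+\ep^2/d^2)$ for every $d>0$, and so $|E|\le C\ep^{2/3}$. The function $f$ in (\ref{f}) satisfies the hypotheses of (\ref{gap}). By the Hardy and Sobolev inequalities,
\[
\int\frac{f^2}k\le\frac1{1-\delta}\int Kf^2+C|E|^{1/4}\|f\|_4\Big\|\frac f{\sin y}\Big\|_2\le\Big(1-\frac{c_0}2\Big)\|\nabla f\|_2^2 .
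\]
The Cauchy--Schwarz inequality in (\ref{f}) now yields $\|\nabla f\|_2^2\le(1-c_0/2)\int kw_2^2$. The term $\|m_w\|_2^2$ is controlled by (\ref{w2}). \done

\section{Reduction to the amplitude equation}

We first construct the Casimir function of the driving flow. On $\I=[Q(0),Q(\pi)]$ define $g_0$ by $g_0(Q(y))=-\psi^*(y)$. Since $Q'=\beta+\sin y\ge c$, this function is smooth on $\I$ with uniform bounds, and
\[
g_0'(Q)=U/Q'=1/K+O(\kappa).
\]
Extend it by $g_0'=b/\beta+\dist(\cdot,\I)$ outside $\I$. Then $g_0'$ is uniformly Lipschitz on $\mathbb R$, and $g_0'\asymp b+\dist(\cdot,\p\I)$. For the probability densities $\rho_1(s)=2(1-s)$ and $\rho_2(s)=1$ on $[0,1]$, we have
\begin{equation}\label{kk}
\int_0^1g_0'(Q+sz)\rho_n(s)\,ds\asymp U+|z|,\qquad z\in\mathbb R,\quad n=1,2 .
\end{equation}
Indeed, $\dist(Q,\p\I)\asymp\sin y$, so only the lower bound for $|z|>\frac12\dist(Q,\p\I)$ needs comment. It holds because $\dist(Q+sz,\p\I)\ge|z|/16$ on a subset of $[0,1/2]$ of measure at least $1/4$. Taylor's formula gives, for $z=O(\ep)$,
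\begin{equation}\label{taylor}
g_0'(Q+z)=1/K+g_0''(Q)z+O(\ep^2L+\ep\mathbf 1_\Sigma),\qquad\Sigma=\{\sin y\le C\ep\}.
\end{equation}

\begin{Lemma}\label{apriori}
There is $M$, independent of $b$ and $\ep$, such that every complete solution satisfies $\|\xi\|_2\le M\ep$ and $N(\xi)\le M$ at all times.
\end{Lemma}

\pf \emph{First}, we use the pseudomomentum. Let $Y$ be the inverse function of $Q$, extended linearly to $\mathbb R$ so that $Y'\asymp1$. Then
\[
\mathcal P=\int\Big(\int_Q^q(Y(s)-y)\,ds\Big)\asymp\|\xi\|_2^2 .
\]
Apply (\ref{cas}) with $F=Y$ and (\ref{weak}) with $f=y$. Since $\int\zeta\phi_x=0$,
\[
\mathcal P'=-\kappa\int(Y(q)-y)(\xi-h)-\int h\phi_x\le-c\kappa\mathcal P+C\kappa\ep^2 .
\]
By (\ref{gron}), $\|\xi\|_2\le C\ep$. Hence $|A(\xi)|\le C$ and $|\xi_1|\le C\ep$.

\emph{Second}, we bound the zonal flow. Let $f(y)$ satisfy $f(0)=0$ and $|f'|\le1$ on $\mathbb R$, and take $F=f\circ Y$. Both $\int\int_Q^qF$ and $\int F(q)\zeta$ equal $\int f\xi+O(\ep^2)$. So (\ref{cas}) and (\ref{gron}) give $|\int f'm_\xi|=|\int f\xi|\le C\ep^2$. Taking the supremum over $f$, we obtain $\|m_\xi\|_1\le C\ep^2$.

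\emph{Finally}, consider the energy--Casimir functional
\[
H=\int\Big(\int_Q^q(g_0(s)-g_0(Q))\,ds\Big)-\frac12\|\nabla\phi\|_2^2 .
\]
Apply (\ref{cas}) with $F=g_0$, and test (\ref{q}) with $\psi=\phi-g_0(Q)$. This gives
\[
H'=-\kappa\int\big(g_0(q)-g_0(Q)+\phi\big)\zeta .
\]
Let $k_n=\int_0^1g_0'(Q+s\xi)\rho_n(s)\,ds$. Then $k_n\asymp U+|\xi|\le C$ and $|k_n-1/K|\le C(\ep+|\xi_2|)$. So Lemma \ref{coer} applies with $w=\xi$ and $k=k_n$; call the resulting quantities $\mathcal F_n,\mathcal G_n$. The terms containing $h$ are $O(\ep^4L)$, and therefore
\begin{equation}\label{HF}
2H=\mathcal F_1+O(\ep^4L),\qquad H'=-\kappa\big(\mathcal F_2+O(\ep^4L)\big).
\end{equation}

Put $D=\int(U+|\xi|)\xi_2^2$ and $d=\ep L^{1/4}$, so that $W=U+d$. The set where $U+|\xi|<d$ has measure at most $Cd$, and $|\xi_2|\le Cd$ on it. Hence
\begin{equation}\label{WD}
\|\xi_2\|_W^2\le2D+C\ep^4L .
\end{equation}
By (\ref{taylor}), $k_n-1/K$ is a constant multiple of $g_0''(Q)\xi_1$ plus $O(\ep^2L+\ep\mathbf 1_\Sigma+|\xi_2|)$. Since $\int g_0''(Q)\xi_1^3=0$ by parity,
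\begin{align*}
|\mathcal G_n|&\le C\big(\ep^4L+\ep^2\|\xi_2\|_1+\ep\|\xi_2\|_2^2\big)\\
&\le C\big(\ep^4L+\ep^2L^{1/2}\|\xi_2\|_W+L^{-1/4}\|\xi_2\|_W^2\big).
\end{align*}
For large $L$, Lemma \ref{coer}, (\ref{WD}) and Young's inequality give
\[
cD-C\ep^4L\le\mathcal F_n\le CD+C\ep^4L,\qquad n=1,2 .
\]
Thus (\ref{HF}) implies $H'\le-c\kappa H+C\kappa\ep^4L$. By (\ref{gron}), $H\le C\ep^4L$. Hence $D\le C\ep^4L$, and (\ref{WD}) gives $\|\xi_2\|_W\le C\ep^2L^{1/2}$. \done

The remainder $\xi_2$ still enters the equation for $A(\xi)$ at leading order. It does so through a single moment, which a quadratic correction removes. Define
\begin{gather*}
f_1=-\theta\e^{-iax},\qquad f_2=\frac{\cos y}W\e^{-2iax},\qquad\alpha_n=\int\xi f_n,\\
\hat A(\xi)=\frac1\ep\Big(\alpha_1-\frac{p^2}2\bar\alpha_1\alpha_2\Big).
\end{gather*}
The function $\hat A$ is continuous on $\X_R$ and does not involve $\eta$.

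\begin{Theorem}\label{amp}
Along every solution,
\[
\frac{d\hat A}{d\tau}=V(\hat A)+\mathcal R(\xi),\qquad\tau=\kappa t,
\]
where $\mathcal R$ is a fixed functional. For each $M$, on the ball $\{N(\xi)\le M\}$,
\begin{equation}\label{err}
|\mathcal R|\le C_ML^{-1/4},\qquad|\hat A-A|\le C_M\ep L .
\end{equation}
The Lipschitz constants of $\mathcal R$ and $\hat A-A$ on this ball, with respect to $N$, obey the same respective bounds.
\end{Theorem}

\pf Write $\mathcal D_n=\mathcal D_{f_n}(\xi)$. By (\ref{weak}), the equation holds with
\begin{equation}\label{R}
\mathcal R=\frac1{\ep\kappa}\Big(\mathcal D_1-\frac{p^2}2\big(\bar\alpha_1\mathcal D_2+\alpha_2\overline{\mathcal D_1}\big)\Big)-V(\hat A).
\end{equation}
Both $\mathcal R$ and $\hat A-A$ are polynomials of degree at most six in $\xi$. By Markov's inequality on line segments, a bound on $\{N\le M+1\}$ gives a comparable Lipschitz bound on $\{N\le M\}$. So it suffices to prove (\ref{err}).

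Let $N(\xi)\le M$ and $A=A(\xi)$. Write $\phi=\phi_1+\phi_2$, where $\phi_1=2\ep\re(A\e^{iax})\Phi$ and $\phi_2=-G(\xi_2-h)$. Lemma \ref{weights}, Hardy's inequality for $\p_x\phi_2$, the $H^2$ estimate and $\ell\ge\ep L^{1/4}$ give
\begin{equation}\label{list}
\begin{gathered}
\|\xi_2\|_1\le C\ep^2L,\qquad\|\omega\xi_2\|_1+\|\nabla\phi_2\|_2\le C\ep^2L^{1/2},\qquad\|\xi_2/W\|_1\le C\ep L^{1/4},\\
\|\xi_2\|_2+\Big\|\frac{\p_x\phi_2}{\sin y}\Big\|_2\le C\ep^2L^{1/2}\ell^{-1/2},\qquad\|\xi/W\|_2\le C\ep L^{1/4}\ell^{-1/2}.
\end{gathered}
\end{equation}
In particular
\begin{equation}\label{alpha}
\alpha_1=\ep A+O(\ep^2L),\quad\alpha_2=O(\ep L^{1/4}),\quad B:=\int\xi_2\e^{-2iax}\cos y=O(\ep^2L).
\end{equation}
This proves the second bound in (\ref{err}).

\emph{The first moment.} We have $Q'=KU+\beta-\beta_b$ and $\int Z\phi\e^{-iax}=-\int\zeta\Phi\e^{-iax}$. Hence, by (\ref{scale}),
\begin{align*}
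\int(U\xi+Q'\phi)\p_xf_1&=ia\int h\Phi\e^{-iax}+ia(\beta-\beta_b)\int\phi\theta\e^{-iax}\\
&=\ep\kappa(i\eta-i\sigma A)+O(\kappa\ep^2L^{1/2}).
\end{align*}
The friction term is $-\ep\kappa A+O(\kappa\ep^2L)$.

The nonlinear term has four parts. By parity, $\int\xi_1J(\phi_1,f_1)=0$. Since $\Phi'\theta-\Phi\theta'=\theta^2\cos y$, Lemma \ref{mode} gives
\begin{align*}
J(\phi_1,f_1)&=-ia\ep\big(A(\Phi\theta)'+\bar A\e^{-2iax}\theta^2\cos y\big)\\
&=-iap^2\ep(A+\bar A\e^{-2iax})\cos y+O(\ep\omega).
\end{align*}
Also $\int\xi_2\cos y=\int m_\xi\sin y=O(\ep^2)$. Therefore
\[
\int\xi_2J(\phi_1,f_1)=-iap^2\ep\bar AB+O(\ep^3L^{1/2}).
\]
Integration by parts in $x$, the trace inequality and $\|\theta'\|_1\le C$ give
\[
\Big|\int\xi_1J(\phi_2,f_1)\Big|\le C\ep\int\big(|\phi_2||\theta'|+|\p_y\phi_2|\big)\le C\ep^3L^{1/2}.
\]
Since $|\theta'|\le C/\sin y$, (\ref{list}) gives $|\int\xi_2J(\phi_2,f_1)|\le C\ep^4L/\ell\le C\ep^3L^{3/4}$. Altogether,
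\begin{equation}\label{D1}
\mathcal D_1=\ep\kappa(-A-i\sigma A+i\eta)-iap^2\ep\bar AB+O(\ep^3L^{3/4}).
\end{equation}

\emph{The second moment.} As $U/W=1+O(\omega)$,
\[
\int U\xi\,\p_xf_2=-2iaB+O(\ep^2L^{1/2}).
\]
In $\int Q'\phi\,\p_xf_2$ we may replace $\phi$ by $\phi_2-\av{\phi_2}$, so this term is $O(\ep^2L^{1/2})$ by Hardy's inequality. The friction term is $O(\kappa\ep L^{1/4})$.

Put $\lambda=W^{-1}\cos y$. By (\ref{m1}), $W\Phi\lambda'=-p+O(\omega)$ and $W\Phi'\lambda=p+O(\omega)$. With (\ref{m2}) and (\ref{ints}), this yields the logarithmic term
\begin{align*}
\int\xi_1J(\phi_1,f_2)&=-ia\ep^2A^2\int Z(\Phi\lambda'+2\Phi'\lambda)=-ia\ep^2A^2\int\frac{\beta_bp^2+O(\omega)}W\\
&=-2ia\beta_bp^2\ep^2LA^2+O(\ep^2\log L).
\end{align*}
For the remaining parts we use
\[
|J(\phi_1,f_2)|\le\frac{C\ep}W,\qquad|J(\phi_2,f_2)|\le\frac CW\Big(|\p_y\phi_2|+\frac{|\p_x\phi_2|}{\sin y}\Big).
\]
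By (\ref{list}), $|\int\xi_2J(\phi_1,f_2)|\le C\ep^2L^{1/4}$ and $|\int\xi J(\phi_2,f_2)|\le C\ep^3L^{3/4}/\ell\le C\ep^2L^{1/2}$. Thus
\begin{equation}\label{D2}
\mathcal D_2=-2ia\big(B+\beta_bp^2\ep^2LA^2\big)+O(\ep^2L^{1/2}).
\end{equation}

Insert (\ref{alpha})--(\ref{D2}) in (\ref{R}). The terms containing $B$ cancel, and the cubic term is $ia\beta_bp^4\ep^3L|A|^2A=i\ep\kappa|A|^2A$. So the large bracket in (\ref{R}) equals $\ep\kappa V(A)+O(\ep^3L^{3/4})$. Since $V(\hat A)-V(A)=O(\ep L)$, (\ref{err}) follows. \done

\section{Multiplicity and bistability analysis}

From now on (\ref{cusp}) holds. The steady states will come from the following continuation theorem.

\begin{Theorem}\label{br}
(Browder \cite{Br}) Let $\X$ be a nonempty compact convex subset of a normed space, and let $T:[0,\eta_1]\times\X\to\X$ be continuous. Then $\{(\eta',q):T(\eta',q)=q\}$ has a connected subset that meets both $\{0\}\times\X$ and $\{\eta_1\}\times\X$.
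\end{Theorem}

The zeros of $V$ are $A_1,A_2,A_3$. As a planar vector field, $V$ has divergence $-2$, and
\[
\det DV(A_j)=1+(I_j-\sigma)(3I_j-\sigma)=P'(I_j).
\]
So $A_1,A_3$ are hyperbolic sinks and $A_2$ is a saddle. By variation of constants on the stable and unstable subspaces, every bounded Lipschitz function $z:\mathbb R\to\mathbb C$ satisfies
\begin{equation}\label{hyp}
\|z\|_{L^\infty(\mathbb R)}\le C\|z'-DV(A_j)z\|_{L^\infty(\mathbb R)}.
\end{equation}

\begin{Lemma}\label{ode}
There are open neighborhoods $O_j$ of $A_j$, with disjoint closures, for which the following holds. Let $z:\mathbb R\to\mathbb C$ be Lipschitz, with $|z|\le M+1$ and $|z'-V(z)|\le d$, where $d$ is small enough. Then either
\begin{description}
\item[(a)] $|z(\tau)-A_j|\le Cd$ for some $j$ and all $\tau$, or
\item[(b)] $z(\tau)\in O_2$ for all $\tau$ near $-\infty$, and there is $j\in\{1,3\}$ with $z(\tau)\in O_j$ for all $\tau$ near $+\infty$.
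\end{description}
\end{Lemma}

\pf Let $O_2$ be a small disc. Let $O_1,O_3$ be small sublevel sets of quadratic Lyapunov functions of the sinks. For small $d$, the function $z$ cannot leave $O_1$ or $O_3$. Choose the three sets so small that the quadratic part of $V$ can be absorbed in (\ref{hyp}). Then (a) holds whenever $z$ stays in one $O_j$ for all time.

Because the divergence is negative, (\ref{duff}) has no periodic or homoclinic orbit. By the Poincar\'e--Bendixson theorem, every nonconstant orbit that is bounded on $\mathbb R$ is one of the two unstable branches of $A_2$ and tends to a sink. Hence there is $\tau_0>0$ such that all bounded orbits satisfy
\begin{equation}\label{pass}
z(\tau)\notin O_2\quad\Longrightarrow\quad z(\tau+\tau_0)\in O_1\cup O_3 .
\end{equation}
This remains true for small $d$. Otherwise the Arzel\`a--Ascoli theorem would produce a bounded exact orbit violating it.

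Consider the set of times at which $z\notin O_2$. If it is empty, (a) holds with $j=2$. If it is unbounded below, (\ref{pass}) shows that $z$ stays in $O_1$ for all time or in $O_3$ for all time, and again (a) holds. Otherwise (b) holds. \done

The same $O_j$ and $\tau_0$ serve for nearby values of $(\sigma,\eta)$. This gives the local uniformity mentioned in Section 1.

\medskip
\noindent\textbf{Proof of Theorem \ref{main}}. By Lemma \ref{apriori} and Theorem \ref{amp}, Lemma \ref{ode} applies to $z=\hat A$ along every complete solution, with $d=CL^{-1/4}$. Let $\M_j$ be the set of values of the complete solutions that satisfy (a) with index $j$. These sets are disjoint, compact and invariant. The estimate in (i) follows from (\ref{err}) and $\|\xi_2-h\|_2\le C\ep^{3/2}L^{3/8}$.

For a complete solution of type (b), the $\alpha$-limit set consists of complete solutions with $\hat A\in\overline{O_2}$ at all times. So it lies in $\M_2$. In the same way the $\omega$-limit set lies in $\M_1$ or in $\M_3$. Thus every complete solution either lies in one $\M_j$ or runs from $\M_2$ to $\M_1$ or $\M_3$.

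\emph{First}, we find the steady states. Choose $\eta_1>0$ with $\eta_1^2>\max_{[0,I_3+1]}P$. Replace $\eta$ by a parameter $\eta'\in[0,\eta_1]$, keeping $b,\ep,\sigma$ fixed. Lemma \ref{T} and Theorem \ref{br} give a connected set $\mathcal C$ of pairs $(\eta',q)$, with $q$ steady, on which $\eta'$ takes the values $0$ and $\eta_1$. Section 4 applies uniformly in $\eta'$. Since $d\hat A/d\tau=0$ at a steady state, the continuous function $I=|\hat A|^2$ satisfies
\begin{equation}\label{S}
|P(I)-\eta'^2|\le CL^{-1/4}\quad\text{on }\mathcal C .
\end{equation}
Fix a small $\delta>0$ and let $L$ be large. Then $I<I_1-\delta$ where $\eta'=0$, and $I>I_3+\delta$ where $\eta'=\eta_1$.

Suppose that, for some $j$, no point of $\mathcal C$ has $\eta'=\eta$ and $|I-I_j|\le\delta$. Define a function on $\mathcal C$ as the sign of $I-I_j$ where $|I-I_j|\ge\delta$, and as the sign of $P'(I_j)(\eta'-\eta)$ where $|I-I_j|\le\delta$. By (\ref{S}) the two definitions agree where $|I-I_j|=\delta$. The function is therefore continuous with range $\{-1,1\}$, which contradicts connectedness. So the original problem has a steady state with $|I-I_j|\le\delta$. Being constant in time, it is of type (a), and it must lie in $\M_j$. This proves (i).

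\emph{Next}, let $j\in\{1,3\}$ and suppose that $\M_j$ is not stable in some $\X_R$. Then there are $q_n\to\M_j$ and first times $t_n$ with $\dist(S_{t_n}q_n,\M_j)=\delta$, where $\delta>0$ is less than the mutual distances of the three sets. Continuity and invariance force $t_n\to\infty$. A subsequence of $S_{t_n+t}q_n$ converges to a complete solution whose distance from $\M_j$ is $\delta$ at $t=0$ and at most $\delta$ for $t\le0$. This solution lies in none of the three sets and does not come from $\M_2$, which is impossible. So $\M_1$ and $\M_3$ are stable.

The $\omega$-limit set of any solution is compact and consists of complete solutions. If it meets $\M_1$ or $\M_3$, stability gives convergence to that set. If not, it contains no solution of type (b), and so lies in $\M_2$. This proves (ii). It also shows that $\M_1$ and $\M_3$ are asymptotically stable, with open basins.

\emph{Finally}, let $j\in\{1,3\}$. If no orbit ran from $\M_2$ to $\M_j$, then $\M_j$ would be the intersection of its basin with $\mathcal A$. It would be both open and closed in the connected set $\mathcal A$, a contradiction. The connecting orbits show that $\M_2$ is unstable. This proves (iii). \done

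To obtain (\ref{drag}), take $f=y$ in (\ref{weak}). For a steady state it gives
\[
-\int\phi_y=\int y\zeta=\kappa^{-1}\int h\phi_x=-2\eta\ep^2\im A(\xi)+O(\ep^3L^{1/2}),
\]
and $\eta\im A_j=I_j$.

\section{Uniqueness and stability analysis of the three equilibria}

Now fix a small $b>0$, and let $\ep$ be small in terms of $b$. In particular $W\le2U$ and $L\le\log(1/b)$. Constants that may depend on $b$ are written $C_b$ or $O_b(\cdot)$. \emph{All other constants remain independent of $b$.} We first show that a steady state is smooth and nearly satisfies a functional relation between $\psi$ and $q$.

\begin{Lemma}\label{steady}
Every steady state is smooth. There is a function $g=g_0+\gamma$ on $\mathbb R$, smooth on the range $\I$ of $q$, such that $\chi=g(q)+\psi$ vanishes on the walls and
\begin{gather}
|\xi|+|\xi_x|+\kappa^{-1}|\chi_x|\le C\ep,\qquad|\xi_y|+\kappa^{-1}|\chi_y|\le C\ep(1+bU^{-2}),\label{s1}\\
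Q'\chi_x=-\kappa\zeta-J(\chi,\xi),\label{s2}\\
\|\gamma'\|_{L^\infty(\mathbb R)}+\|\gamma''\|_{L^\infty(\mathbb R)}\le\ep,\qquad\Big|\int\gamma'(Q)Z^2\Big|\le C\ep^2L .\label{s3}
\end{gather}
\end{Lemma}

\pf \emph{Regularity.} We have $\|\zeta\|_2\le C\ep$ and $\|\zeta\|_\infty\le C$, so $\|\phi\|_{C^{3/2}}\le C\|\zeta\|_4\le C\ep^{1/2}$. Hence $u=-\psi_y\ge b/2$. The streamlines are therefore graphs $y=\Gamma(x,s)$, $0\le s\le\pi$, defined by $\psi(x,\Gamma)=\av\psi(s)$. Write $\check f(x,s)=f(x,\Gamma(x,s))$ and $\varrho=1/\check u$. By Lemma \ref{T},
\begin{equation}\label{stream}
\p_x\check q=-\kappa\varrho(\check q-\check q^*).
\end{equation}
The periodic solution of this equation is
\begin{gather*}
\check q(x,s)=\int_0^{2\pi/a}\Pi(x,s,x')\,\check q^*(x-x',s)\,dx',\\
\Pi=\frac{\kappa\varrho(x-x',s)\exp\big(-\kappa\int_{x-x'}^x\varrho(z,s)\,dz\big)}{1-\exp\big(-\kappa\int_0^{2\pi/a}\varrho(z,s)\,dz\big)}.
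\end{gather*}
The kernel $\Pi$ has integral one in $x'$.

Suppose that $\|\phi\|_{C^{n+3/2}}\le C_{b,n}$ for some $n\ge0$. The implicit function theorem and the identity $\psi^*(\Gamma)-\psi^*(s)=\av\phi(s)-\check\phi$ give $\|\Gamma-s\|_{C^{n+3/2}}\le C_{b,n}\|\phi\|_{C^{n+3/2}}$. Also $\Pi(\cdot,\cdot,x')$ is bounded in $C^{n+1/2}$, uniformly in $x'$ and in $\kappa\le1$. Subtracting $Q(s)$ in the formula for $\check q$, and using $\check\xi=\check q-Q(\Gamma)$, we obtain
\[
\|\xi\|_{C^{n+1/2}}\le C_{b,n}\big(\|\phi\|_{C^{n+3/2}}+\ep\big).
\]
For $n=0$ the right side is at most $C_b(\ep^{1/2}\|\xi\|_\infty^{1/2}+\ep)$, so $\|\xi\|_{C^{1/2}}\le C_b\ep$. By the Schauder estimates and induction, $\xi$, $\phi$ and $\Gamma-s$ are $O_b(\ep)$ in every $C^n$.

We shall use the interpolation inequality
\begin{equation}\label{interp}
\|f\|_{C^2}\le C\|f\|_2^{1/2}\|f\|_{C^8}^{1/2}.
\end{equation}
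Lemma \ref{apriori} gives $\|\xi_2\|_2=O_b(\ep^2)$, so $\|\xi_2\|_{C^2}=O_b(\ep^{3/2})$. With (\ref{m2}), this proves the bounds for $\xi$ in (\ref{s1}).

\emph{The function $\chi$.} Since $h=0$ on the walls, $q=Q$ there. Thus $q(x,\cdot)$ and $\av{\check q}$ are diffeomorphisms of $[0,\pi]$ onto $\I$. Define $g$ on $\I$ by
\[
g(\av{\check q}(s))=-\av\psi(s).
\]
Then $\gamma=g-g_0$ is $O_b(\ep)$ in every $C^n(\I)$. Extend $\gamma$ to a $C^1$ function that is affine on each side of $\I$.

We have $\check\chi=g(\check q)-g(\av{\check q})$, which vanishes on the walls. By (\ref{stream}), $\check q-\av{\check q}$ is $O_b(\kappa\ep)$ in every $C^n$, and hence so is $\chi$. Moreover $\av{\check\chi}=O_b(\kappa^2\ep^2)$ by Taylor's formula, so $\av\chi=O_b(\kappa\ep^2)$. The identity $J(\chi,q)=J(\psi,q)=-\kappa\zeta$ is (\ref{s2}). Together with the bound for $\av\chi$, it shows that
\[
\chi-2a^{-1}\kappa\ep\im\big(A(\xi)\e^{iax}\big)\theta
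\]
is $O_b(\kappa\ep^2)$ in $L^2$. By (\ref{interp}) it is $O_b(\kappa\ep^{3/2})$ in $C^2$. This proves the rest of (\ref{s1}).

\emph{The function $\gamma$.} Take the zonal mean of
\[
\gamma(q)=\chi-\phi-\big(g_0(q)-g_0(Q)\big).
\]
Since $|\av\phi|\le\|m_\xi\|_1\le C\ep^2$ and $|\xi|\le C\ep$, we get
\[
|\gamma(Q)|\le C\big(\ep^2+U|\av{\xi_2}|+\ep\|\gamma'\|_\infty\big).
\]
So $\gamma=O_b(\ep^2)$ in $L^2(\I)$, and $\|\gamma\|_{C^2(\I)}=O_b(\ep^{3/2})$ by (\ref{interp}). This gives the first part of (\ref{s3}), and then $|\gamma(Q)|\le C(\ep^2+U|\av{\xi_2}|)$. As $b>0$, $Z$ vanishes on the walls. By (\ref{m2}) and (\ref{ints}),
\[
\Big|\int\gamma'(Q)Z^2\Big|=\Big|\int\gamma(Q)\Big(\frac{Z^2}{Q'}\Big)'\Big|\le C(\ep^2+\|\xi_2\|_1)\le C\ep^2L .
\]
This proves the second part. \done

The next lemma shows that the wave amplitude controls the whole difference between a complete solution and a steady state.

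\begin{Lemma}\label{slave}
Let $q$ be a complete solution, $q^\circ$ a steady state, and $w=q-q^\circ$. Then
\[
\sup_tN(w)\le C\sup_t|A(w)|,
\]
with $C$ independent of $b$ and $\ep$.
\end{Lemma}

\pf Quantities belonging to $q^\circ$ carry a circle, and $g,\gamma,\chi$ are those of Lemma \ref{steady} for $q^\circ$. Put $v=\psi-\psi^\circ=v_1+v_2$, where $v_n=-Gw_n$, and
\[
\nu=\ep\sup_t|A(w)|,\qquad\mu=\sup_t\|w_2\|_W,\qquad\Xi=\ep L^{1/2}\nu .
\]
By Lemma \ref{apriori}, $\nu\le C\ep$, $\mu<\infty$ and $\|\xi_2^\circ-h\|_1\le C\ep^2L$. By Lemma \ref{mode},
\begin{equation}\label{pt}
\begin{gathered}
|w_1|+|\p_xw_1|+|\p_yv_1|\le C\nu,\qquad|v_1|+|\p_xv_1|\le C\nu\sin y,\\
|\p_yw_1|\le C\nu(1+bU^{-2}).
\end{gathered}
\end{equation}
Call a quantity \emph{admissible} if, at all times, it is bounded in absolute value by $C\Xi(\Xi+\mu)+C_b\ep\mu^2$. By (\ref{w1}), the quantities $\nu^2\ep^2L$, $\ep\nu\|w_2\|_1$ and $C_b\ep\|w_2\|_2^2$ are admissible.

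\emph{The zonal flow.} Take $F=f\circ Y$ as in Lemma \ref{apriori}. By (\ref{cas}), $\int F(q^\circ)\zeta^\circ=0$, and so
\[
\frac d{dt}\int\Big(\int_{q^\circ}^qF\Big)=-\kappa\int\big(F(q)w+(F(q)-F(q^\circ))\zeta^\circ\big).
\]
The integrals on both sides equal $\int fw+O(\ep\|w\|_2)$. As before, (\ref{gron}) gives
\begin{equation}\label{mw}
\|m_w\|_1\le C\ep\sup_t\|w\|_2\le C\ep\nu+C_b\ep\mu .
\end{equation}
Hence $\|m_w\|_1^2$ is admissible, and $\|\nabla v_2\|_2\le C(\mu+\Xi)$ by (\ref{w2}).

\emph{The relative energy.} Let $k_n=\int_0^1g'(q^\circ+sw)\rho_n(s)\,ds$. By (\ref{kk}), (\ref{s1}), (\ref{s3}) and $\ep\ll b$,
\[
k_n\asymp U+|w|,\qquad|k_n-1/K|\le C(\ep+|w_2|).
\]
So Lemma \ref{coer} applies; call the resulting quantities $\mathcal F_n,\mathcal G_n$. Then
\[
\tfrac12\mathcal F_1=\int\Big(\int_{q^\circ}^q(g(s)-g(q^\circ))\,ds\Big)-\tfrac12\|\nabla v\|_2^2 .
\]
Use (\ref{cas}), and test (\ref{q}) with $g(q^\circ)$. Since $J(\psi^\circ,q^\circ)=-\kappa\zeta^\circ$, the time derivative of the first term on the right is
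\[
-\kappa\int(g(q)-g(q^\circ))\zeta-\int wJ(v,g(q^\circ))+\kappa\int g'(q^\circ)w\zeta^\circ .
\]
Testing the equation for $w$ with $v$ shows that the derivative of $-\frac12\|\nabla v\|_2^2$ is $\int wJ(\psi^\circ,v)+\kappa\|\nabla v\|_2^2$. Adding, we obtain
\begin{equation}\label{rel}
\tfrac12\mathcal F_1'=-\kappa(\mathcal F_2+\mathcal T_1+\mathcal T_2),
\end{equation}
where
\[
\mathcal T_1=\int\big(g(q)-g(q^\circ)-g'(q^\circ)w\big)\zeta^\circ,\qquad\mathcal T_2=\frac1\kappa\int wJ(v,\chi).
\]
We claim that $\mathcal G_n$, $\mathcal T_1$ and $\mathcal T_2$ are admissible.

The cross term in $\mathcal G_n$ is bounded by $C\nu(\ep\|w_2\|_1+\|w_2\|_2^2)$. For the other term, (\ref{taylor}) and (\ref{s3}) give
\[
g'(q^\circ+sw)-\frac1K=\gamma'(Q)+g_0''(Q)(\xi_1^\circ+sw_1)+O\big(\ep^2L+\ep\mathbf 1_\Sigma+|\xi_2^\circ|+|w_2|\big).
\]
Multiply by $w_1^2$ and integrate. The first term contributes $O(\nu^2\ep^2L)$, by (\ref{s3}) and $\av{w_1^2}=2\ep^2|A(w)|^2Z^2$. The second contributes zero by parity. The rest contributes at most $C\nu^2(\ep^2L+\|w_2\|_1)$. So $\mathcal G_n$ is admissible.

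For $\mathcal T_1$, Taylor's formula gives
\[
g(q)-g(q^\circ)-g'(q^\circ)w=\tfrac12g_0''(Q)w_1^2+O\big(\nu^2(\ep+\mathbf 1_\Sigma)+\nu|w_2|+w_2^2\big).
\]
Now $\zeta^\circ=\xi_1^\circ+(\xi_2^\circ-h)$ and $|\zeta^\circ|\le C\ep$. By parity,
\[
|\mathcal T_1|\le C\big(\nu^2\ep^2L+\ep\nu\|w_2\|_1+\ep\|w_2\|_2^2\big).
\]

We split $\mathcal T_2$ into four parts. By (\ref{s1}) and (\ref{pt}),
\[
\Big|\int w_2J(v_2,\chi)\Big|\le C_b\kappa\ep\|w_2\|_2^2,\qquad\Big|\int w_2J(v_1,\chi)\Big|\le C\kappa\ep\nu\|w_2\|_1 .
\]
Since $\chi$ vanishes on the walls, we may integrate by parts in the third part. The trace inequality and (\ref{ints}) give
\begin{align*}
\Big|\int w_1J(v_2,\chi)\Big|&=\Big|\int v_2J(w_1,\chi)\Big|\\
&\le C\kappa\ep\nu\int|v_2|(1+bU^{-2})\le C\kappa\ep\nu(\mu+\Xi).
\end{align*}
For the fourth part, $w_1=-Kv_1$ and (\ref{s2}) give
\[
\int w_1J(v_1,\chi)=-\frac12\int K'v_1^2\chi_x=\frac12\int\frac{K'v_1^2}{Q'}\big(\kappa\xi_1^\circ+\kappa(\xi_2^\circ-h)+J(\chi,\xi^\circ)\big).
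\]
The term with $\xi_1^\circ$ vanishes by parity. We have $|K'|v_1^2\le C\nu^2$, because $|K'|\le CU^{-2}$. Also $\|J(\chi,\xi^\circ)\|_1\le C\kappa\ep^2$ by (\ref{s1}). So this part is $O(\kappa\nu^2\ep^2L)$, and the claim is proved.

\emph{Conclusion.} Let $D=\int(U+|w|)w_2^2\ge\frac12\|w_2\|_W^2$. By Lemma \ref{coer}, $cD\le\mathcal F_n\le CD$ up to admissible errors. By (\ref{rel}) and (\ref{gron}), $\mathcal F_1$ is bounded above by an admissible constant, and hence so is $D$. That is,
\[
\mu^2\le C\Xi(\Xi+\mu)+C_b\ep\mu^2 .
\]
For $\ep$ small in terms of $b$, this gives $\mu\le C\Xi=C\ep L^{1/2}\nu$. Then (\ref{mw}) gives $\|m_w\|_1\le C\ep\nu$. Therefore $N(w)\le C\nu/\ep$. \done

\noindent\textbf{Proof of Theorem \ref{exact}}. Let $q^\circ\in\M_j$ be a steady state given by Theorem \ref{main}. Let $q$ be any complete solution in $\M_j$, and put
\[
w=q-q^\circ,\qquad z=\hat A(\xi)-\hat A(\xi^\circ).
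\]
By Theorem \ref{amp}, $|z-A(w)|\le C\ep LN(w)$. So Lemma \ref{slave} gives $\sup N(w)\le C\sup|z|$.

Both $\hat A(\xi)$ and $\hat A(\xi^\circ)$ stay within $CL^{-1/4}$ of $A_j$. Subtract their equations and use the Lipschitz bound for $\mathcal R$:
\[
\Big|\frac{dz}{d\tau}-DV(A_j)z\Big|\le CL^{-1/4}\big(|z|+N(w)\big)\le CL^{-1/4}\sup|z| .
\]
By (\ref{hyp}), $\sup|z|\le CL^{-1/4}\sup|z|$, with $C$ independent of $b$ and $\ep$. Since $L\ge\log(1/(2b))$, we can choose $b_0$ so that $CL^{-1/4}<1$. Then $z=0$, and so $w=0$. Hence $\M_j=\{q^\circ\}$, and $q^\circ$ is smooth by Lemma \ref{steady}. Every steady state lies in some $\M_j$, so there are exactly three.

It remains to pass from velocity to vorticity. For any solution, the difference $w=q-q^\circ$ satisfies $w_t+J(\psi,w)+\kappa w=-J(\psi-\psi^\circ,q^\circ)$. Integration along particle paths gives
\[
\|w(t)\|_\infty\le\e^{-\kappa(t-t_0)}\|w(t_0)\|_\infty+\|\nabla q^\circ\|_\infty\int_{t_0}^t\e^{-\kappa(t-s)}\|\nabla(\psi(s)-\psi^\circ)\|_\infty\,ds .
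\]
So the convergence and stability in Theorem \ref{main} hold in the $L^\infty$ norm of the vorticity. Letting $t_0\to-\infty$ shows that the connecting orbits tend to $\psi_2$ in that norm as $t\to-\infty$. Thus $\psi_2$ is unstable in it. \done

\end{document}
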